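# Spontaneous localization beyond the Ehrenfest time: a sharp criterion for the classical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spontaneous localization is meant to explain why large bodies move classically. We determine how much of it is needed, for the Ghirardi–Rimini–Weber (GRW) model and for any mixture of localization widths. We bound, at all times, the difference between the quantum evolution and Liouville evolution with the same momentum kicks. Unless localization is already strong at the width of a coherent state, a static potential attains this bound at the Ehrenfest time, up to a logarithmic factor. Let $F(y)$ be the decoherence rate at separation $y$. The classical limit then outlasts the Ehrenfest time, uniformly over potentials with bounded second and third derivatives, if and only if $\int_{\hbar^{1/2}}^{\hbar^{1/3}}F(y)\,dy/y\to\infty$. In particular the collapse rate may tend to zero, and the known criterion $D\gg\hbar^{4/3}$ for diffusive noise is not sufficient for GRW.

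## 1. Introduction

Unstable motion stretches a wave packet exponentially. After the Ehrenfest time, which is only logarithmic in $1/\hbar$, an isolated system need not follow classical mechanics. Decoherence can restore the correspondence [1], and the GRW model [2] builds decoherence into the dynamics.

Pearle and Soucek [3] found the GRW path integral. Bhatt, Chander, Patil, Mishra, Nahar and Singh [4] derived it in two further ways. They also argued, by stationary phase, that it yields the Liouville equation when the collapse rate $\lambda$ and the duration $T$ satisfy $\lambda T\gg1$. That argument gives no error estimate.

Rigorous long-time estimates exist when the classical counterpart of the noise is a diffusion, of strength $D$. Hernández, Ranard and Riedel [5, 6] bounded the error by $Ct(\hbar^{1/2}+\hbar^2D^{-3/2})$. Galkowski and Zworski [7] and Li [8] obtained Hilbert–Schmidt and trace norm estimates, and Smith [9] extended them to diffusion in momentum alone. A time-dependent example [10] shows that the threshold $D\sim\hbar^{4/3}$ is optimal up to a logarithm, as the numerical work [11] had suggested.

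These results do not cover jump noise such as GRW, where long intervals can pass without a collapse. For discrete events, Benoist, Fraas and Fröhlich [12] study the semiclassical limit of regularly repeated measurements. Layton, Sagawa and Funo [13] give a condition under which collisions prevent Wigner negativity altogether.

In this paper we prove an error bound for jump noise and a matching lower bound, which together give a necessary and sufficient condition for the classical limit. The rate of [5] reappears when collapses are frequent. When they are rare, the error follows a different power law, whose exponent varies continuously with the collapse rate.

We take from [5] the use of a common mixture of Gaussians, each propagated by Heller's approximation [14], to compare the two evolutions. The use of an inverted oscillator in the lower bound comes from [10]. Localization by measurement as a route to classical motion is discussed in [15], and heavy tails under intermittent observation are known in Kalman filtering [16, 17]. The new ingredients are a tail estimate for the packet width with the optimal exponent, valid along arbitrary trajectories, and an example that attains the resulting error.

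### 1.1 Introducing the model

A particle of mass $m$, or the centre of mass of a rigid body, moves in $\mathbb R^d$ in a $C^3$ potential. We assume $\|\nabla^2V\|\le m\kappa^2$ and $\|\nabla^3V\|\le m\kappa^2/L$, so that $\kappa$ bounds the local Lyapunov exponent. We use units with $m=\kappa=L=1$. Then $\hbar$ stands for $\hbar/(m\kappa L^2)$, which we assume is at most $1$. Constants $C,c>0$ depend only on $d$.

Collapses, or hits, occur at times $t_i$ with strengths $\mu_i$. The pairs $(t_i,\mu_i)$ form a Poisson process of intensity $dt\,\nu(d\mu)$, where $\nu$ is a finite measure on $(0,\infty)$. A hit multiplies the wave function by a Gaussian of width $\mu^{-1/2}$. Averaged over its random centre, it acts as
$$(\mathcal D_\mu\rho)(x,x')=e^{-\mu|x-x'|^2/4}\rho(x,x').$$
With $H=p^2/2+V$, the master equation is
$$\partial_t\rho=-\frac i\hbar[H,\rho]+\int(\mathcal D_\mu\rho-\rho)\,\nu(d\mu).\tag{1}$$
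Coherence at separation $y$ is therefore damped at the rate
$$F(y)=\int\big(1-e^{-\mu y^2/4}\big)\,\nu(d\mu).\tag{2}$$
The function $F$ is nondecreasing and $F(y)/y^2$ is nonincreasing. The GRW model is $\nu=\lambda\delta_{1/r_C^2}$. The one-particle Diósi–Penrose model with Gaussian smearing is also included, since its rate is proportional to $\int_0^{s_0}(1-e^{-s^2y^2})\,ds$.

Let $\mathcal K_\mu$ be convolution in $p$ with the centred normal law of covariance $(\hbar^2\mu/2)I$. The classical equation is the Liouville equation with these kicks:
$$\partial_tf=-p\cdot\nabla_xf+\nabla V\cdot\nabla_pf+\int(\mathcal K_\mu f-f)\,\nu(d\mu).\tag{3}$$
The initial state $\rho_0$ is any mixture of coherent states of covariance $(\hbar/2)I$, and $f_0$ is its Wigner function. As in [5], we measure the error by
$$\delta(t)=\sup_a\Big|\operatorname{tr}(\hat a\rho_t)-\int af_t\Big|,\tag{4}$$
where $\hat a$ is the Weyl quantization of $a$, and the supremum is over $a$ with $|a|\le1$ and $\|\hat a\|\le1$. This controls, for example, the $L^1$ distance between the two position distributions. Let $\Delta(T)$ be the supremum of $\delta(t)$ over $t\le T$ and over all such potentials and initial states.

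A coherent state has width $\hbar^{1/2}$, and anharmonicity matters at width $\hbar^{1/3}$. Stretching from the first to the second takes at least the Ehrenfest time $T_E=\frac16\log(1/\hbar)$. Define
$$J(y)=\int_{\sqrt\hbar}^{y}F(u)\frac{du}{u},\qquad \mathcal E_\theta=\max_{\hbar^{1/2}\le y\le\hbar^{1/3}}\frac{y^3}{\hbar}e^{-\theta J(y)},\qquad \mathcal E=\mathcal E_1.\tag{5}$$
Note that $\sqrt\hbar\le\mathcal E_\theta\le1$.

**Theorem.**

*(a) For every $\nu$ and every $T\ge0$,*
$$\Delta(T)\le C\,\mathcal E\log^{12}(e/\mathcal E)\,\big[1+(T-T_E)_+\big].\tag{6}$$

*(b) If $F(\sqrt\hbar)\le3$, then*
$$\Delta(T_E+2)\ge c\,\mathcal E.\tag{7}$$

*(c) Let $\hbar\to0$, with $\nu$ depending on $\hbar$ in any way. If*
$$J(\hbar^{1/3})\longrightarrow\infty,\tag{8}$$
*then $\Delta(T_E+s_\hbar)\to0$ for some $s_\hbar\to\infty$. If (8) fails, then even $\Delta(T_E+2)$ does not tend to zero.*

In the case omitted from (b), $F(\sqrt\hbar)>3$, the quantity $\mathcal E$ takes its smallest value $\sqrt\hbar$.

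## 2. The GRW path integral and its probabilistic forms

### 2.1 Method-1: averaging over hits

In the path integral of [3, 4], a pair of paths carries the Feynman phase and a damping factor. The exponential formula for a Poisson process writes this factor as an average:
$$\exp\Big(-\int_0^tF(|x_s-x_s'|)\,ds\Big)=\mathbb E\prod_{t_i\le t}e^{-\mu_i|x_{t_i}-x'_{t_i}|^2/4}.$$
The connection with Lévy processes is developed in [18]. We use the operator version of this identity.

Since $V$ grows at most quadratically, $H$ is essentially self-adjoint on Schwartz functions. Put $\mathcal U_t\rho=e^{-itH/\hbar}\rho\,e^{itH/\hbar}$. The jump term in (1) is bounded, and its convergent Dyson series reads
$$\rho_t=\mathbb E\;\mathcal U_{t-t_n}\mathcal D_{\mu_n}\cdots\mathcal U_{t_2-t_1}\mathcal D_{\mu_1}\mathcal U_{t_1}\rho_0.\tag{9}$$
The same formula solves (3), with Liouville transport in place of $\mathcal U$ and $\mathcal K_\mu$ in place of $\mathcal D_\mu$. Each factor is a contraction, in trace norm or in $L^1$ respectively.

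The Wigner transform turns $\mathcal D_\mu$ into $\mathcal K_\mu$. The hits therefore agree exactly in the two theories, and all the error arises between them.

### 2.2 Method-2: averaging over Gaussian packets

#### 2.2.1 Introduction

We now replace (9) by an average over one random Gaussian packet. Let $g_{z,\Gamma}$ be the normal density on $\mathbb R^{2d}$ with mean $z$ and covariance $\Gamma$. We call $\Gamma$ *pure* if $2\Gamma/\hbar$ is symplectic. In that case $g_{z,\Gamma}$ is the Wigner function of a rank-one projector $\hat g_{z,\Gamma}$.

A pure $\Gamma$ is diagonalized by an orthogonal symplectic matrix, and its eigenvalues form pairs with product $\hbar^2/4$ [19]. Hence
$$\|\Gamma\|\ge\hbar/2,\qquad \|\Gamma^{-1}\|=4\|\Gamma\|/\hbar^2.\tag{10}$$

Between hits, let $z=(x,p)$ follow Newton's equations and let $\Gamma$ be transported by the linearized flow
$$\dot\Phi=\begin{pmatrix}0&I\\-\nabla^2V(x(t))&0\end{pmatrix}\Phi.\tag{11}$$
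This preserves purity. Over a time $s$ we have $\|\Phi\|\le e^s$.

At a hit of strength $\mu$, choose any $\mu'\in[0,\mu]$ and put
$$\Gamma'=(\Gamma^{-1}+2\mu'P_x)^{-1}+\tfrac12\hbar^2\mu'P_p,\tag{12}$$
where $P_x$ and $P_p$ are the coordinate projections. This matrix is pure. Indeed, multiplying a wave function by $e^{-\mu'|x|^2/2}$ multiplies its Wigner function by $e^{-\mu'|x|^2}$ and applies $\mathcal K_{\mu'}$, which gives the covariance (12).

The matrix $\Gamma+\frac12\hbar^2\mu P_p-\Gamma'$ is nonnegative. Let $z'$ be normal with mean $z$ and this covariance. Convolution of Gaussians gives the exact identities
$$\mathcal K_\mu g_{z,\Gamma}=\mathbb E\,g_{z',\Gamma'},\qquad \mathcal D_\mu\hat g_{z,\Gamma}=\mathbb E\,\hat g_{z',\Gamma'}.\tag{13}$$
So the packet jumps to $(z',\Gamma')$. We will choose $\mu'$ so that the packet stays narrow.

#### 2.2.2 Choosing the useful hits

Fix $0<\tau\le1/(24d)$ and divide time into windows $(n\tau,(n+1)\tau]$. Put $u_n=\|\Gamma(n\tau)\|$. In this subsection $s\in[0,\tau]$ is the time since the start of the window.

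Choose, measurably in $\Gamma(n\tau)$, orthonormal eigenvectors for its $d$ largest eigenvalues that span a Lagrangian subspace. Arrange them as the columns of $Q=\binom{A_0}{B_0}$. The other eigenvalues are at most $\hbar/2$. A hit is useful when these $d$ long directions are all visible in position, that is, when the position block $A(s)$ of $\Phi(s)Q$ has a controlled inverse.

The matrix $W=A_0+iB_0$ is unitary. So $W^{\mathsf T}W$ is symmetric and unitary, and it has a real orthonormal eigenbasis, with eigenvalues $e^{2i\phi_j}$. In that basis $A_0^{\mathsf T}A_0$, $B_0^{\mathsf T}B_0$ and $A_0^{\mathsf T}B_0$ are diagonal, with entries $\cos^2\phi_j$, $\sin^2\phi_j$ and $\sin\phi_j\cos\phi_j$. The singular values of $A_0+sB_0$ are therefore $|\cos\phi_j+s\sin\phi_j|$.

If one of these falls below $2\tau^2$ in the window, then $|\sin\phi_j|>0.99$. It thus stays below $2\tau^2$ for a time at most $5\tau^2$. We can therefore fix a set $G_n$ of times, of measure exactly $(1-5d\tau)\tau$, on which all the singular values are at least $2\tau^2$. This set is known at the start of the window.

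Whatever trajectory the centre follows, (11) gives $\|A(s)-A_0-sB_0\|\le e^\tau\tau^2/2\le\tau^2$. Consequently
$$\|A(s)^{-1}\|\le\tau^{-2}\qquad(s\in G_n).\tag{14}$$

Outside $G_n$ take $\mu'=0$. Inside $G_n$ take $\mu'$ as large as possible, subject to $\mu'\le\mu$ and to the running total of the $\mu'$ in the window not exceeding $1/\hbar$. If $M_n$ is the total strength of the hits in $G_n$, the strength used is $m_n=\min(M_n,1/\hbar)$. Given the past, the law of $M_n$ is always the same. So the $M_n$ are independent, and
$$\mathbb E\,e^{-kM_n}=\exp\big[-(1-5d\tau)\tau F(2\sqrt k)\big]\qquad(k\ge0).\tag{15}$$

**Lemma 1.** *Throughout the window,*
$$\|\Gamma\|\le e^{2\tau}(u_n+\hbar/2).\tag{16}$$
*At its end,*
$$u_{n+1}\le\frac{e^{2\tau}}{u_n^{-1}+2\tau^4m_n}+2\hbar\tau^{-4}.\tag{17}$$

*Proof.* The flow multiplies $\|\Gamma\|$ by at most $e^{2s}$ in time $s$. The hits add at most $\hbar^2m_n/2\le\hbar/2$. This proves (16), and also (17) when $m_n=0$.

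Now let $m_n>0$. Freeze the realized Hessians and the hits $(s_i,\mu_i')$ with $\mu_i'>0$, and consider an auxiliary classical Gaussian model. A centred vector $\zeta$ starts with covariance $\Gamma(n\tau)$ and evolves by (11). At time $s_i$ its position is observed, with outcome $o_i$ and independent error of covariance $I/(2\mu_i')$. Its momentum then receives an independent kick of covariance $(\hbar^2\mu_i'/2)I$.

The conditional covariance of $\zeta$ given the observations obeys (11) and (12). Hence $\Gamma((n+1)\tau)$ is bounded above by the error covariance of any linear estimator of $\zeta(\tau)$.

Write $\zeta(s)=\Phi(s)Q\xi+\chi(s)$, where $\xi=Q^{\mathsf T}\zeta(0)$, and $\chi$ contains the short directions and the kicks. Then $\xi$, the process $\chi$ and the observation errors are independent, with
$$\operatorname{Cov}\xi\le u_nI,\qquad \operatorname{Cov}\chi(s)\le e^{2\tau}\hbar I.$$
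Form the weighted mean
$$\bar o=\sum_i\frac{\mu_i'}{m_n}A(s_i)^{-1}o_i=\xi+\bar\varepsilon+\bar\chi,$$
where $\bar\varepsilon$ comes from the observation errors and $\bar\chi$ from $\chi$. By (14), $\operatorname{Cov}\bar\varepsilon\le wI$ with $w=(2\tau^4m_n)^{-1}$. By (14) and the triangle inequality in $L^2$, $\operatorname{Cov}\bar\chi\le\tau^{-4}e^{2\tau}\hbar I$.

Estimate $\zeta(\tau)$ by $\gamma\Phi(\tau)Q\bar o$, with $\gamma=u_n/(u_n+w)$. The error is the sum of two independent terms:
$$\Phi(\tau)Q\big[(1-\gamma)\xi-\gamma\bar\varepsilon\big]+\big[\chi(\tau)-\gamma\Phi(\tau)Q\bar\chi\big].$$
The covariance of the first has norm at most $e^{2\tau}(u_n^{-1}+w^{-1})^{-1}$. That of the second has norm at most $e^{2\tau}\hbar(1+e^\tau\tau^{-2})^2\le2\hbar\tau^{-4}$. ∎

#### 2.2.3 Derivation of the width distribution

Start the packet from a coherent state drawn from the initial mixture, so that $u_0=\hbar/2$.

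**Lemma 2.** *With $K^2=2\tau^{-6}$, for every $n$ and every $y\ge\sqrt\hbar$,*
$$\Pr(u_n>K^2y^2)\le\exp\big[1-(1-6d\tau)J(y)\big].\tag{18}$$

*Proof.* Put $\sigma=\tau(1+\tau)$, $q=e^{-2\sigma}$ and $v_*=1/(K^2\hbar)$. Define
$$v_0=v_*,\qquad v_{n+1}=\min\{v_*,\ q(v_n+2\tau^4M_n)\}.$$
We claim that $u_n\le1/v_n$. This holds for $n=0$. Assume it for $n$, and set $S=v_{n+1}/q$. Since $S\le v_*/q\le2\tau^4/\hbar$, we have $u_n^{-1}+2\tau^4m_n\ge S$, whether or not $M_n$ exceeds $1/\hbar$. Then (17) gives
$$u_{n+1}\le\frac{e^{2\tau}}S\big(1+4\hbar\tau^{-4}v_*\big)=\frac{e^{2\tau}(1+2\tau^2)}S\le\frac1{v_{n+1}},$$
which proves the claim.

The recursion has the solution
$$v_n=\min_{0\le k\le n}\Big\{q^kv_*+2\tau^4\sum_{j=1}^kq^jM_{n-j}\Big\}.$$
Suppose that $u_n>K^2y^2$, so that $v_n<v_*\hbar/y^2$. The minimizing index must then satisfy $q^k<\hbar/y^2$, that is,
$$k\ge k_0:=1+\big\lfloor\sigma^{-1}\log(y/\sqrt\hbar)\big\rfloor.$$
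If $k_0>n$ this is impossible. Otherwise it follows that
$$X:=4\tau^{-2}y^2\sum_{j=1}^{k_0}q^jM_{n-j}<1.$$
By Markov's inequality and (15),
$$\Pr(X<1)\le e\,\mathbb Ee^{-X}=\exp\Big[1-(1-5d\tau)\tau\sum_{j=1}^{k_0}F\big(4\tau^{-1}ye^{-j\sigma}\big)\Big].$$
Since $F$ is nondecreasing, the $j$-th summand is at least $\sigma^{-1}\int_{ye^{-j\sigma}}^{ye^{-(j-1)\sigma}}F(u)\,du/u$. Also $ye^{-k_0\sigma}<\sqrt\hbar$, so the sum is at least $J(y)/\sigma$. Finally, $(1-5d\tau)/(1+\tau)\ge1-6d\tau$. ∎

Thus $e^{-J(y)}$ essentially bounds the probability that the packet is stretched to width $y$. The estimate does not deteriorate with time.

## 3. Classical and quantum limits of the GRW path integral

### 3.1 Quantum limit

Separating the term with no hits in (9) gives
$$\|\rho_t-\mathcal U_t\rho_0\|_1\le2\big(1-e^{-t\nu((0,\infty))}\big).$$
This is the von Neumann limit $\lambda t\ll1$ of [4]. Quantum effects can survive far outside that limit, as we now show by proving part (b) of the Theorem.

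**The example.** Assume $F(\sqrt\hbar)\le3$, and let $Y$ attain the maximum defining $\mathcal E$. The logarithmic derivative of $y^3e^{-J(y)}$ with respect to $\log y$ is $3-F(y)$, so $F(Y)\le3$. It suffices to treat $d=1$, since the potential and the observable may depend on one coordinate only.

For an absolute constant $\beta\in(0,\frac12]$, to be fixed below, take
$$V(x)=-\tfrac12\omega^2x^2+U(x),\qquad U(x)=\beta Y^3\sin(x/Y),\qquad\omega^2=1-\beta Y.$$
Then $|V''|\le1$ and $|V'''|\le1$. Start from the coherent state at the origin, and define $T$ by $\omega T=1+\log(Y/\sqrt\hbar)$. Since $1/\omega\le1+\beta Y$ and $Y(1+T_E)\le1$, we have $1\le T\le T_E+2$.

**The expansion.** Consider the observables $e_{\eta,y}=e^{i(\eta x+yp)/\hbar}$, whose quantizations are unitary. We work in the Heisenberg picture. Without $U$, both theories move the labels by $\dot y=\eta$, $\dot\eta=\omega^2y$, and damp the observable at the rate $F(|y|)$.

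Classically, $U$ contributes $-U'\partial_pe_{\eta,y}$ to the generator. In the quantum theory it contributes the symbol
$$-\frac i\hbar\big[U(x+y/2)-U(x-y/2)\big]e_{\eta,y}.$$
With $b=\beta Y^3/\hbar\le\beta$, both expressions have the form
$$-ib\,h\Big(\frac y{2Y}\Big)\big(e_{\eta+\hbar/Y,\,y}+e_{\eta-\hbar/Y,\,y}\big),$$
where $h(\xi)=\xi$ classically and $h(\xi)=\sin\xi$ in the quantum theory.

We measure $e_{-\omega Y,Y}$ at time $T$. Iterating Duhamel's formula gives its expectation as
$$\sum_{n\ge0}(-ib)^n\sum_{\varsigma\in\{\pm1\}^n}\ \int\limits_{0<s_1<\dots<s_n<T}\ \prod_{j=1}^nh\Big(\frac{y(s_j)}{2Y}\Big)\,e^{-\int_0^TF(|y(s)|)ds}\,e^{-\frac{y(T)^2+\dot y(T)^2}{4\hbar}}\,ds_1\cdots ds_n,\tag{19}$$
where
$$y(s)=y_0(s)+\frac\hbar{\omega Y}\sum_j\varsigma_j\sinh\big(\omega(s-s_j)_+\big),\qquad y_0(s)=Ye^{-\omega s}.$$
Each iteration is legitimate because the contribution of $U$ is bounded on each $e_{\eta,y}$. Convergence is checked next.

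**The higher terms.** We have $\sqrt\hbar/e\le y_0\le Y$. Put $w(s)=\hbar/y_0(s)^2$. Then
$$w\le e^2,\qquad\int_0^Tw\,ds\le6,\qquad|y-y_0|\le nwy_0.\tag{20}$$
For $n\ge1$ it follows that $|h(y(s_j)/2Y)|\le\frac92ne^{-\omega s_j}$. The product of these bounds, summed over signs and integrated, is at most
$$\frac{(9n/\omega)^n}{n!}\le35^n.$$
The exact expectation of every $e_{\eta,y}$ has modulus at most one. So the remainder after $n$ iterations is at most $(35b)^n$, and (19) holds once $35\beta<1$.

Changing variables from $s$ to $y_0$, and using $F(Y)\le3$ and $J(Y)\le3T_E$, gives
$$J(Y)\le\int_0^TF(y_0)\,ds\le\frac{J(Y)+3}\omega\le J(Y)+5.\tag{21}$$
The two monotonicity properties of $F$, together with (20), give
$$F(|y|)\ge(1-nw)_+^2F(y_0)\ge F(y_0)-6nw.$$
Hence in either theory the $n$-th term of (19) has modulus at most $(C_1b)^ne^{-J(Y)}$, where $C_1=35e^{36}$.

**The first term.** The terms with $n=0$ agree. For $n=1$ we have $y(s_1)=y_0(s_1)$. The two terms therefore differ by $ib$ times the integral of a positive weight against $\xi-\sin\xi>0$, where $\xi=e^{-\omega s_1}/2$. We bound each factor from below.

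- For $s_1\le1$ we have $\xi\in[1/(2e),1/2]$, so $\xi-\sin\xi$ is at least an absolute constant.
- We have $F(|y|)\le(1+w)^2F(y_0)\le F(y_0)+30w$. By (20) and (21), the damping factor is at least $e^{-J(Y)-185}$.
- Both $|y(T)|$ and $|\dot y(T)|$ are at most $4\sqrt\hbar$, so the Gaussian factor is at least $e^{-8}$.

The first-order difference thus has modulus at least $c_1be^{-J(Y)}$, with $c_1>0$ absolute. Choose $\beta$ so that $C_1\beta\le\frac12$ and $4C_1^2\beta\le c_1/2$. Then
$$\delta(T)\ge(c_1b-4C_1^2b^2)\,e^{-J(Y)}\ge\tfrac12c_1\beta\,\mathcal E.$$
This proves (7). The discrepancy appears in the distribution of the single observable $p-\omega x$.

### 3.2 Classical limit

We now prove (a) and (c). Fix $\theta\in[\frac12,1)$ and run the packet process with $\tau=(1-\theta)/(12d)$. The coefficient of $J$ in (18) is then $\theta_1=(1+\theta)/2$. Put
$$\tilde\rho_t=\mathbb E\,\hat g_{z(t),\Gamma(t)},\qquad\tilde f_t=\mathbb E\,g_{z(t),\Gamma(t)}.$$
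Since $\tilde f_t$ is the Wigner function of $\tilde\rho_t$,
$$\delta(t)\le\|\rho_t-\tilde\rho_t\|_1+\|f_t-\tilde f_t\|_{L^1}.\tag{22}$$

**The error in one window.** Between hits, the packet solves both equations exactly if $V$ is replaced by its quadratic Taylor polynomial at the centre $x_0$. The remainder $R$ satisfies $|R|\le|x-x_0|^3/6$ and $|\nabla R|\le|x-x_0|^2/2$. If $\psi$ is the packet's wave function, the quantum residual obeys
$$\hbar^{-1}\|[R,\hat g]\|_1\le2\hbar^{-1}\|R\psi\|\le C\|\Gamma\|^{3/2}/\hbar.$$
By the Cauchy–Schwarz inequality and (10), the classical residual obeys
$$\|\nabla R\cdot\nabla_pg\|_{L^1}\le C\|\Gamma\|\,\|\Gamma^{-1}\|^{1/2}\le C\|\Gamma\|^{3/2}/\hbar.$$

Condition on the past and on the hits in a window, and replace the factors of (9) one at a time. By (13) the hits cost nothing. By Duhamel's formula, (16) and (10), the stretches between hits cost at most $Cu_n^{3/2}/\hbar$ in total. The error in a window is also at most $2$, because it is a distance between states.

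Telescoping over the windows, and using contractivity again, gives
$$\|\rho_t-\tilde\rho_t\|_1+\|f_t-\tilde f_t\|_{L^1}\le C\sum_{n\tau\le t}\epsilon_n,\qquad\epsilon_n=\mathbb E\min\{1,u_n^{3/2}/\hbar\}.\tag{23}$$

**Averaging over the width.** Lemma 2 implies
$$\epsilon_n\le K^3\Big[\sqrt\hbar+3e\int_{\hbar^{1/2}}^{\hbar^{1/3}}\frac{y^3}\hbar e^{-\theta_1J(y)}\frac{dy}y\Big].$$
Put $\theta_2=(\theta+\theta_1)/2$. Split the range at the point where $F$ crosses $3/\theta_2$; one part may be empty.

Below that point, $y^3e^{-\theta J}$ increases with logarithmic derivative at least $\frac34(1-\theta)$. Above it, $y^3e^{-\theta_1J}$ decreases at least at the same rate. Since $e^{-\theta_1J}\le e^{-\theta J}$, the integral is at most $8\mathcal E_\theta/[3(1-\theta)]$. Thus
$$\epsilon_n\le C\tau^{-10}\mathcal E_\theta.\tag{24}$$

At early times there is a better estimate. Iterating (16) gives $u_n\le C\hbar\tau^{-1}e^{2n\tau}$, and so
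$$\epsilon_n\le C\tau^{-3/2}\mathcal E_\theta\,e^{3(n\tau-T_\theta)},\qquad T_\theta:=T_E-\tfrac13\log(1/\mathcal E_\theta)\ge0.$$
Use this bound in (23) for $n\tau\le T_\theta$, and (24) afterwards. We have proved the following.

**Proposition.** *For $\frac12\le\theta<1$ and all $t\ge0$,*
$$\|\rho_t-\tilde\rho_t\|_1+\|f_t-\tilde f_t\|_{L^1}\le C(1-\theta)^{-11}\,\mathcal E_\theta\,\big[1+(t-T_\theta)_+\big].\tag{25}$$

**Proof of (a).** Let $\Lambda=\log(e/\mathcal E)\ge1$ and take $\theta=1-1/(2\Lambda)$. Since $y^3/\hbar\le1$ in (5),
$$\mathcal E\le\mathcal E_\theta\le\mathcal E^\theta\le e^{1/2}\mathcal E.$$
Also $T_E-T_\theta\le\Lambda/3$. Now (22) and (25) give (6). ∎

**Proof of (c).** Write $y_1=\hbar^{1/3}$ and fix $s\in(0,1)$. For small $\hbar$,
$$J(y_1)-J(sy_1)\le F(y_1)\log(1/s),\qquad J(sy_1)\ge F(sy_1/2)\log2\ge\tfrac14s^2F(y_1)\log2.$$
Hence (8) implies $J(sy_1)\to\infty$. Since $\mathcal E\le\max\{s^3,e^{-J(sy_1)}\}$ and $s$ is arbitrary, $\mathcal E\to0$. Now apply (6) with $s_\hbar=\mathcal E^{-1/2}$.

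Conversely, suppose that $J(y_1)$ is bounded along a subsequence. There $F(\sqrt\hbar)\le J(y_1)/T_E\to0$, and $\mathcal E\ge e^{-J(y_1)}$ is bounded below. Part (b) applies. ∎

### 3.3 Rare and frequent collapses

For GRW, $F(y)$ is comparable to $\lambda y^2/(r_C^2+y^2)$. Criterion (8) therefore becomes
$$\boxed{\ \lambda\,\log\frac{r_C^2+\hbar^{2/3}}{r_C^2+\hbar}\longrightarrow\infty.\ }\tag{26}$$
The size of the error is given, up to absolute factors, by
$$\mathcal E\asymp\Big[\min\Big(1,\frac{\ell^3}\hbar\Big)\Big]^{\min(1,\lambda/3)},\qquad\ell=\max\Big(\sqrt\hbar,\frac{r_C}{\sqrt{1+\lambda}}\Big).\tag{27}$$

To see this for $\lambda\le4$, note that $\int_0^\infty|1-e^{-u^2/4r_C^2}-1_{u>r_C}|\,du/u$ is an absolute constant. Hence $J(y)=\lambda\log_+(y/\ell)+O(1)$, and maximizing in (5) gives (27).

For $\lambda\ge4$, we have $J(\ell)\le1/8$, and $F(y)\ge7/2$ when $y\ge12\ell$. This gives (27), and the same estimate for $\mathcal E_{6/7}$.

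Let $D=\lambda\hbar^2/(2r_C^2)$ be the momentum variance added per unit time in each coordinate. There are four consequences.

**Frequent collapses.** For $\lambda\ge4$, (25) with $\theta=6/7$ gives
$$\delta(t)\le C(1+t)\big(\hbar^{1/2}+\hbar^2D^{-3/2}\big).$$
This is the rate of [5], now for jumps in momentum alone. For a body of $N$ nucleons with $\kappa$, $L$ and $r_C$ fixed, we have $\hbar\propto1/N$ and $\lambda\propto N$. The error is then $O((1+t)/\sqrt N)$.

**Rare collapses.** Fix $0<\lambda\le3$ and take $r_C=\hbar^\alpha$ with $\alpha>1/3$. Then
$$\Delta(T_E+2)=\hbar^{\gamma+o(1)},\qquad\gamma=\frac\lambda3\min\Big(3\alpha-1,\frac12\Big).$$
The correspondence persists up to time $\hbar^{-\gamma'}$ for every $\gamma'<\gamma$. The exponent in (27) grows with $\lambda$ until the collapse rate reaches three times the Lyapunov bound $\kappa$. For these widths, (26) even allows $\lambda\to0$. It asks only that the expected number of collapses per Ehrenfest time diverge, however slowly.

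**The diffusion constant does not decide the limit.** Take $r_C=\sqrt\hbar$ and $\lambda=1/\log(1/\hbar)$. Then $D\gg\hbar^{4/3}$, but (26) fails.

**The condition $\lambda T\gg1$ is not sufficient.** Keep $\lambda$ and $r_C$ fixed. In Section 3.1 we then have $Y=\hbar^{1/3}$ and $\lambda T\to\infty$, while $\delta(T)\ge c$. The damping factor in each term of (19) tends to one, and the series is dominated by $\sum(35\beta)^n$. So the discrepancy also remains if (3) is replaced by the Liouville equation without kicks.

On bounded time intervals the kicks do become negligible as $D\to0$. They have mean zero and the Hamiltonian vector field is $1$-Lipschitz. By Gronwall's inequality, kicked and unkicked trajectories from the same point have mean square distance at most $\frac12dD(e^{2t}-1)$. At longer times instability can amplify the kicks, which is why (3) retains them.

### 3.4 Absence of macroscopic position superpositions

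Let $\Pi_1$ and $\Pi_2$ project onto spatial regions a distance $R$ apart. One of the regions lies at least $R/2$ from the centre of any given packet. If $\|\Gamma\|\le\hbar^{2/3}$, the Gaussian tail bound gives
$$\|\Pi_1\hat g\,\Pi_2\|_1\le\sqrt{2d}\,e^{-R^2/(16d\hbar^{2/3})}.$$
By (16), a wider packet occurs at time $t$ with probability at most $C\epsilon_{\lfloor t/\tau\rfloor}$. Combining (24) and (25), with $\theta$ chosen as in the proof of (a), yields
$$\|\Pi_1\rho_t\Pi_2\|_1\le C\,\mathcal E\log^{12}(e/\mathcal E)\big[1+(t-T_E)_+\big]+\sqrt{2d}\,e^{-R^2/(16d\hbar^{2/3})}.$$
Thus, for as long as the bound (6) is small, the dynamics creates no appreciable coherence over distances much larger than $\hbar^{1/3}$.

## 4. Discussion and Conclusion

The classical limit is governed by the decoherence that a packet accumulates while it is stretched. A packet growing at the maximal rate spends a time $dy/y$ at width $y$, so it reaches that width undisturbed with weight $e^{-J(y)}$. There it acquires a quantum correction of size $y^3/\hbar$. The Theorem shows that the largest product of these two factors is the worst-case error at the Ehrenfest time, up to a logarithmic factor. Diffusive noise acts mainly at the last stage of stretching. Rare sharp collapses act at every stage, and this produces the logarithm in (26).

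The result has several limits. Sharpness refers to the whole class of potentials with bounded second and third derivatives. Our example is static but depends on $\hbar$, and a particular potential may need less localization. We have not shown that the linear growth in (6), or its logarithmic factor, is optimal. The initial states are mixtures of coherent states.

Finally, each hit in our model localizes all $d$ coordinates, as is appropriate for one particle or a centre of mass. For interacting particles that are hit separately, the estimator in Lemma 1 would have to combine partial observations from different windows. We leave that extension open.
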